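\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On existence and uniqueness of dissipative solutions\\ of the Novikov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Novikov equation is ill-posed in the class of dissipative weak solutions, and yet generically well-posed. Smooth initial data which have no dissipative continuation past the first wave breaking are dense in the energy space $H^1\cap W^{1,4}$. So are smooth data which have two such continuations. On the other hand, for a residual set of data there is a unique global dissipative solution, and it is stable under perturbations of the datum. Both failures are caused by an accumulation of breaking events at zeros of the solution.
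\end{abstract}
\noindent{\bf MSC Classification 2020:} 35A01, 35A02, 35D30, 35Q53

\section{Introduction}

Smooth solutions of the Camassa--Holm equation \cite{CH} may break: the slope blows up while the amplitude stays bounded. There are two standard continuations past this moment. A conservative solution keeps the energy which has concentrated on a null set \cite{BC1}, and a dissipative solution discards it. The dissipative theory is complete. Existence is due to Xin and Zhang \cite{XZ}, a continuous semigroup was constructed by Bressan and Constantin \cite{BC2} and by Holden and Raynaud \cite{HR}, and uniqueness was proved by Jamr\'oz \cite{J}, see also Grunert \cite{G}.

The Novikov equation \cite{N,HW},
\begin{equation}\label{eq:N}
u_t-u_{txx}+4u^2u_x=3uu_xu_{xx}+u^2u_{xxx},
\end{equation}
is an integrable relative of the Camassa--Holm equation with cubic nonlinearity. It also has peakons and breaking waves \cite{JN,KKKS}. Its energy space is
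\[
\X=H^1(\R)\cap W^{1,4}(\R),
\]
and the quantity which concentrates at breaking is $u_x^4$. Chen, Chen and Liu \cite{CCL} proved that every $u_0\in\X$ has a unique global conservative solution, and a Lipschitz metric for this flow was built in \cite{CCCS}. In this paper we decide whether the dissipative theory carries over as well.

We write \eqref{eq:N} in the form
\begin{equation}\label{eq:weak}
u_t+(u^3/3)_x=G,\qquad G:=P^--P^+,
\end{equation}
where
\[
P^-=\frac14\int_{-\infty}^x e^{x'-x}(u-u_x)^3\,dx',\qquad
P^+=\frac14\int_x^\infty e^{x-x'}(u+u_x)^3\,dx'.
\]
Applying $1-\partial_x^2$ to \eqref{eq:weak} gives back \eqref{eq:N}. With $F:=\frac12u^3-P^--P^+$ we have $G_x=\frac32uu_x^2+F$, so the slope of a smooth solution satisfies
\begin{equation}\label{eq:ric}
(\partial_t+u^2\partial_x)u_x=F-\tfrac12uu_x^2 .
\end{equation}

\begin{definition}[Weak solutions]
A function $u\in C([0,T]\times\R)\cap L^\infty(0,T;\X)$ is a \emph{weak solution} with datum $u_0$ if $u(0,\cdot)=u_0$ and \eqref{eq:weak} holds in distributions. A \emph{characteristic} of $u$ is a $C^1$ curve with $\dot\gamma=u^2(t,\gamma)$.
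\end{definition}

\begin{definition}[Dissipative solutions]\label{def:diss}
A weak solution is \emph{dissipative} if:
\begin{itemize}
\item[(D1)] $\limsup_{t\downarrow0}\|u_x(t)\|_{L^4}\le\|u_0'\|_{L^4}$;
\item[(D2)] for all $0<s<t\le T$ and almost every $x$ there are a characteristic $\gamma$ on $[s,t]$ with $\gamma(t)=x$ and a constant $K$ such that
\[
\big(u^2(r,x')-u^2(r,\gamma(r))\big)\big(x'-\gamma(r)\big)\le K\big(x'-\gamma(r)\big)^2
\quad\text{for all } r\in[s,t],\ x'\in\R .
\]
\end{itemize}
\end{definition}

Condition (D2) is Oleinik's condition with a constant that may depend on the characteristic. Theorem \ref{th:rep} shows that Definition \ref{def:diss} is equivalent to the rule which defines dissipative solutions in \cite{BC2,HR}: \emph{a particle loses all its energy at the first time its slope blows up}. Our main results are the following.

\begin{theorem}\label{th:ill}
Consider smooth $u_0\in\X$ with $u_0-u_0''\in C_c^\infty(\R)$ whose classical solution breaks at a finite time $T_*$. Each of the following properties holds for a set of such data which is dense in $\X$.
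\begin{enumerate}[i)]
\item For no $T>T_*$ is there a dissipative solution on $[0,T]$.
\item There are two dissipative solutions on $[0,2T_*]$ which differ on $[0,T]$ for every $T\in(T_*,2T_*]$.
\end{enumerate}
In both cases $T_*$ can be taken arbitrarily small.
\end{theorem}

\begin{theorem}\label{th:gen}
There is a dense $G_\delta$ set $\mathcal G\subset\X$ such that every $u_0\in\mathcal G$ has a global dissipative solution $u$, unique on every interval $[0,T]$. If $u^k$ are dissipative solutions on $[0,T]$ and $u^k(0)\to u_0$ in $\X$, then $u^k\to u$ uniformly on $[0,T]\times\R$.
\end{theorem}

One might hope to repair Theorem \ref{th:ill} by imposing the uniform Oleinik condition, which holds for the Camassa--Holm equation and here reads
\begin{equation}\label{eq:ol}
uu_x\le K(1+1/t)\quad\text{a.e., for some constant }K.
\end{equation}
It implies (D2). It restores uniqueness for Lipschitz data, but existence then fails on an open set.

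\begin{theorem}\label{th:ol}
Let $T>0$.
\begin{enumerate}[i)]
\item A Lipschitz datum $u_0\in\X$ has at most one dissipative solution on $[0,T]$ satisfying \eqref{eq:ol}.
\item There is an open subset of $\X\cap C^1_b(\R)$, dense in $\X$, whose elements have no such solution.
\end{enumerate}
\end{theorem}

\begin{table}[h]\centering
\begin{tabular}{|l|l|l|}\hline
 & Camassa--Holm & Novikov\\ \hline
Existence & all data \cite{XZ,BC2} & generic; fails for dense smooth data\\ \hline
Uniqueness & all data \cite{J} & generic; fails for dense smooth data\\ \hline
Continuous dependence & all data \cite{BC2} & at generic data\\ \hline
\end{tabular}
\caption{Well-posedness of dissipative solutions. The last column is the content of Theorems \ref{th:ill} and \ref{th:gen}.}
\end{table}

Let us comment on related work. By \eqref{eq:ric}, breaking is transversal only where $u\ne0$. This degeneracy was pointed out in \cite{CCL}. For Hunter--Saxton type equations with non-convex flux, Bressan, Zhang and Zheng \cite{BZZ} showed that such a degeneracy destroys the continuous dependence of dissipative solutions. Theorem \ref{th:ill} shows that for \eqref{eq:N} it destroys existence and uniqueness themselves. A global semigroup of dissipative solutions of \eqref{eq:N} is asserted in \cite{ZYM}. By Theorem \ref{th:ill}, no such semigroup exists on $\X$ when dissipation is understood by the rule of \cite{BC2,HR}. We make no claim about other meanings of the term.

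We close with three remarks on the proofs.
\begin{enumerate}[i)]
\item We write $u_x=B/A$ along characteristics, where $(A,B)$ solves a linear system. These are Cartesian versions of the variables of \cite{CCL}. A particle breaks when $A$ vanishes. To obtain this description from Definition \ref{def:diss} we use a lemma of Dafermos \cite{D} and the technique of \cite{J} of covering almost every point by a good backward characteristic.
\item At a zero of $u$ the function $A$ can touch zero without crossing it. We construct infinitely many packets of particles which do so at times decreasing to $T_*$. The loss of a packet pushes all later packets away from breaking. If the touchings are exact, a packet breaks precisely when no earlier one has broken, and since there is no first packet this is contradictory. The logic is that of Yablo's paradox \cite{Y}. With another tuning a packet breaks precisely when its predecessor has not, and this can be satisfied in two ways.
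\item If the initial slope has a fine and steep sawtooth profile, the measure of the particles within $\delta$ of the breaking threshold is $O(\delta)$. This gives stability at a dense set of data, and Baire's theorem does the rest.
\end{enumerate}

Section \ref{sec:lag} introduces the Lagrangian system, and Section \ref{sec:rep} proves the representation theorem. Theorem \ref{th:gen} is proved in Section \ref{sec:gen}. Section \ref{sec:tan} constructs the tangential packets, and Section \ref{sec:main} proves Theorems \ref{th:ill} and \ref{th:ol}.

\section{The Lagrangian system}\label{sec:lag}

A \emph{Lagrangian datum} is a quadruple $(y_0,U_0,a,b)$ of functions of the label $\xi\in\R$ with
\[
y_0-\xi\in L^\infty,\quad U_0\in L^2\cap L^\infty,\quad 0\le a\in L^\infty,\quad b\in L^2\cap L^4,\quad y_0'=a^4,\quad U_0'=a^3b .
\]
The \emph{standard datum} of $u_0\in\X$ is $(\xi,u_0,1,u_0')$. A \emph{weight} is a measurable function $\theta(t,\xi)\in\{0,1\}$. We consider the system
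\begin{equation}\label{eq:sys}
y_t=U^2,\qquad U_t=G,\qquad A_t=\tfrac12UB,\qquad B_t=FA
\end{equation}
with initial values $(y_0,U_0,a,b)$, where now $G=P^--P^+$, $F=\frac12U^3-P^--P^+$ and
\begin{equation}\label{eq:P}
P^-=\frac14\int_{-\infty}^\xi e^{y(\xi')-y(\xi)}\theta A(UA-B)^3d\xi',\qquad
P^+=\frac14\int_\xi^{\infty} e^{y(\xi)-y(\xi')}\theta A(UA+B)^3d\xi'.
\end{equation}
We write $(A,B)=\Phi\,(a,b)$, where $\Phi(t,\xi)$ is the fundamental matrix of the last two equations.

As long as $y-\xi$, $U$ and $\Phi$ are bounded, the integrands in \eqref{eq:P} are bounded by $Ce^{-|\xi-\xi'|}(1+|b|)^4$. Hence, for prescribed $\theta$, \eqref{eq:sys} is a locally Lipschitz equation for $(y-\xi,U,\Phi)$ in the space of bounded continuous functions. It has a unique local solution in both time directions. The existence time and the bounds depend on the norms of the datum but not on $\theta$. The same holds for $\theta=\one_E(\xi)\one_{A>0}$, because $\theta A=\one_E\max(A,0)$ is Lipschitz in $A$.

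A solution on $[0,T]$ is \emph{bounded by $M$} if the norms of its datum and $|y-\xi|$, $|U|$, $|P^\pm|$, $|\Phi|$ are at most $M$. In this section $C$ depends only on $M$ and $T$, and all statements hold for negative times as well.

\begin{lemma}\label{lem:lip}
For two solutions bounded by $M$ put
\begin{align*}
D(t)&=\|(y_0-\tilde y_0,U_0-\tilde U_0,a-\tilde a)\|_{L^\infty}+\|b-\tilde b\|_{L^4}+\sum_\pm\int_0^t\|P^\pm-\tilde P^\pm\|_{L^\infty}ds,\\
\Theta(t)&=\sup_\xi\int e^{-|\xi-\xi'|}\,|\theta-\tilde\theta|\,\min\big\{|A|(1+|b|)^3,\ |\tilde A|(1+|\tilde b|)^3\big\}\,d\xi'.
\end{align*}
Then $|y-\tilde y|+|U-\tilde U|+|\Phi-\tilde\Phi|\le CD$ and $D'\le C(D+\Theta)$.
\end{lemma}
\begin{proof}
The first bound follows from \eqref{eq:sys}. Denote the integrands in \eqref{eq:P} by $\theta f$ and $\tilde\theta\tilde f$. Then
$|\theta f-\tilde\theta\tilde f|\le|f-\tilde f|+|\theta-\tilde\theta|\min(|f|,|\tilde f|)$.
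The first term integrates to at most $CD$ by H\"older's inequality, and the second to at most $C\Theta$.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $\omega=|U_0|+e^{-|\cdot|/2}*(|U_0|+|b|^3+|b|^4)$, which belongs to $L^2\cap L^\infty$. A solution bounded by $M$ satisfies $|U|+|F|+|G|\le C\omega$.
\end{lemma}
\begin{proof}
Put $q=|P^-|+|P^+|$. Then $|U|+\int_0^t|F|\le C|U_0|+C\int_0^tq$ and $|B|\le C|b|+C\int_0^t|F|$. Treating $|b|\ge1$ and $|b|<1$ separately, we get
\[
q\le Ce^{-|\cdot|}*\Big(|b|^3+|b|^4+|U_0|+\int_0^tq\Big).
\]
The function $\omega_1=\omega-|U_0|$ satisfies $e^{-|\cdot|}*\omega_1\le C\omega_1$. Apply Gronwall's lemma to $\sup_\xi q/(\omega_1+\delta)$ and let $\delta\to0$.
\end{proof}

We call a solution \emph{consistent} if, for a.e.\ $\xi$, $\theta(0,\xi)=1$ and $\theta(\cdot,\xi)$ is constant on each component of $\{t:A(t,\xi)\ne0\}$. Then $\theta A$ is Lipschitz in $t$ with derivative $\theta A_t$. So $\theta$ can be treated as a constant when we differentiate in time a product containing the factor $\theta A$.

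\begin{proposition}\label{prop:cons}
For a consistent solution, $y$, $U$ and $F$ are locally absolutely continuous in $\xi$, with
\begin{equation}\label{eq:xi}
y_\xi=\theta A^4,\qquad U_\xi=\theta A^3B,\qquad F_\xi=\theta\big(3U^2A^3B+GA^4+\tfrac12AB^3\big).
\end{equation}
The formula $u(t,y(t,\xi))=U(t,\xi)$ defines a weak solution. It satisfies $u_x(t,y)=B/A$ a.e.\ on $\{\theta A\ne0\}$, and $\|u(t)\|_{H^1}$ is constant.
\end{proposition}
\begin{proof}
The functions $e^yP^-$ and $e^{-y}P^+$ are locally absolutely continuous in $\xi$, uniformly in $t$. Regarding them as parameters in the equations for $(y,U)$, we see from Gronwall's lemma that $y$ and $U$ have the same property. Differentiation in $\xi$ gives
\[
(y_\xi)_t=2UU_\xi,\qquad (U_\xi)_t=-(P^-+P^+)y_\xi+\theta\big(\tfrac12U^3A^4+\tfrac32UA^2B^2\big).
\]
The pair $(\theta A^4,\theta A^3B)$ solves the same linear system with the same initial value. This proves the first two formulas in \eqref{eq:xi}. The third follows by differentiating \eqref{eq:P}.

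Thus $y(t,\cdot)$ is nondecreasing and onto, and $U_\xi=0$ a.e.\ where $y_\xi=0$. So $u(t)$ is well defined and locally absolutely continuous, with the stated derivative. Moreover
\[
\|u\|_{H^1}^2=\int\theta(U^2A^4+A^2B^2)\,d\xi,\qquad \int u_x^4\,dx=\int_{\{A\ne0\}}\theta B^4d\xi ,
\]
and both are bounded by Lemma \ref{lem:decay}. Since $y$ and $U$ are Lipschitz in $t$, the function $u$ is continuous. The substitution $x'=y(t,\xi')$ identifies \eqref{eq:P} with the Eulerian $P^\pm$. For a test function $\psi$,
\[
\frac d{dt}\int u\psi\,dx=\frac d{dt}\int U\psi(t,y)y_\xi\,d\xi=\int\big(u\psi_t+u^3\psi_x+2u^2u_x\psi+G\psi\big)dx,
\]
which is \eqref{eq:weak}. Finally, \eqref{eq:sys} and \eqref{eq:xi} give
$\partial_t\big[\theta(U^2A^4+A^2B^2)\big]=\partial_\xi(2UF-U^4)$, so the $H^1$ norm is constant.
\end{proof}

\begin{remark}\label{rem:relabel}
If $a$ is continuous and $\inf a>0$, the change $(y,U,A,B,\theta)\mapsto(y,U,A/a,B/a,\theta)\circ y_0^{-1}$ preserves the system and produces a standard datum. We pass freely between such labellings.
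\end{remark}

\section{Representation of dissipative solutions}\label{sec:rep}

Let $\tau(\xi)$ be the first zero of $A(\cdot,\xi)$, with $\tau=\infty$ if there is none. We say that the label $\xi$ \emph{breaks} at time $\tau(\xi)$.

\begin{theorem}\label{th:rep}
A function $u$ is a dissipative solution with datum $u_0$ if and only if it arises, as in Proposition \ref{prop:cons}, from a solution of \eqref{eq:sys} with the standard datum of $u_0$ and
\begin{equation}\label{eq:rule}
\theta(t,\xi)=\one_{t<\tau(\xi)}.
\end{equation}
This Lagrangian solution is determined by $u$.
\end{theorem}

\begin{proof}
\textbf{Sufficiency.} A solution with \eqref{eq:rule} is consistent. Condition (D1) follows from $\int u_x^4\le\int B^4$. The map $\xi\mapsto(y_\xi,U_\xi)(\cdot,\xi)$ is locally integrable with values in $C([0,T];\R^2)$. Let $\xi$ be a Lebesgue point of this map with $\tau(\xi)>t$. The difference quotients of $(y,U)$ at $\xi$ converge uniformly on $[0,t]$, and those of $y$ have a positive limit. Hence there are $\delta,K>0$ such that
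\[
|u(r,x')-u(r,y(r,\xi))|\le K|x'-y(r,\xi)|\quad\text{if } r\le t,\ |x'-y(r,\xi)|\le\delta .
\]
As $u$ is bounded, the inequality in (D2) holds along $y(\cdot,\xi)$. By \eqref{eq:xi}, the remaining labels are mapped by $y(t,\cdot)$ to a null set.

\medskip\noindent\textbf{Necessity.} Let $u$ be dissipative. By continuity, $u(t)$ is bounded in $\X$ for all $t$. So $u$ is uniformly $C^{3/4}$ in $x$, the functions $F$ and $G$ are bounded, and $G$ is uniformly continuous in $x$.

\emph{Step 1.} Along every characteristic, $\frac d{dt}u(t,\gamma)=G(t,\gamma)$. We recall the argument of \cite{D}. Integrate \eqref{eq:weak} over the strip $\gamma<x<\gamma+h$. The lateral boundary terms add up to $O(|u(t,\gamma+h)-u(t,\gamma)|^2)=O(h^{3/2})$. Divide by $h$ and let $h\to0$.

\emph{Step 2. The flow from a time $s>0$.} Call a characteristic \emph{good} if it is as in (D2). If $\gamma$ is good on $[s,t]$ and $\tilde\gamma$ is any characteristic, then
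\begin{equation}\label{eq:good}
|\tilde\gamma(t)-\gamma(t)|\le e^{KT}|\tilde\gamma(r)-\gamma(r)|,\qquad s\le r\le t .
\end{equation}
Suppose that $\gamma_1(s)=\gamma_2(s)$ and $\gamma_1(t)<\gamma_2(t)$. Some good characteristic ends strictly between $\gamma_1(t)$ and $\gamma_2(t)$. It meets $\gamma_1$ or $\gamma_2$ at an earlier time, which contradicts \eqref{eq:good}. So the characteristic $y(\cdot,\xi)$ with $y(s,\xi)=\xi$ is unique, and $y(t,\cdot)$ is continuous, nondecreasing and onto.

Let $E_k$ be the set of $\xi$ such that $|y(t,\xi')-y(t,\xi)|\le k|\xi'-\xi|$ for all $\xi'$. By \eqref{eq:good}, the image of $\bigcup_kE_k$ has full measure. Only countably many points have more than one preimage, so the complement of $\bigcup_kE_k$ has a null image. Thus $y(t,\cdot)$ maps null sets to null sets, and it is locally absolutely continuous.

\emph{Step 3. The system along this flow.} Put $U=u(t,y)$, $J=y_\xi$ and $N=U_\xi=u_x(t,y)J$. Differentiate in $\xi$ the integrated forms of $y_t=U^2$ and $U_t=G(t,y)$, using Fubini's theorem and $G_x=\frac32uu_x^2+F$. For a.e.\ $\xi$, the functions $J$ and $N$ have absolutely continuous versions in $t$, which agree with the derivatives at almost all and at all rational times, and
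\[
J_t=2UN,\qquad N_t=\tfrac32UN^2/J+FJ,\qquad (J,N)|_{t=s}=(1,u_x(s,\xi)).
\]
Here $N^2/J=0$ where $J=0$. Define $(A,B)$ by the linear equations in \eqref{eq:sys} with $(A,B)|_{t=s}=(1,u_x(s,\xi))$. While $A>0$, the pair $(A^4,A^3B)$ solves the same system as $(J,N)$. So these pairs coincide on $[s,\tau]$.

Fix rational $s'<t$ in $(s,T]$. For a.e.\ $\xi$ with $J(t,\xi)>0$, the point $y(t,\xi)$ is the endpoint of a characteristic which is good on $[s',t]$. It must be $y(\cdot,\xi)$, since $y(t,\xi)$ has no other preimage. By \eqref{eq:good}, $J(t,\xi)\le e^{KT}J(r,\xi)$ for rational $r\in[s',t]$, and so for all such $r$. Since $s'$ is arbitrary, $J(t,\xi)>0$ implies $t<\tau(\xi)$. Hence $(J,N)=\theta(A^4,A^3B)$ with $\theta$ as in \eqref{eq:rule}. A change of variables now gives \eqref{eq:P}.

\emph{Step 4. The initial time.} By Step 3, $(1+u_x^2)^2J=\theta(A^2+B^2)^2$. So for any characteristics $\gamma_1\le\gamma_2$ and $0<s<t$,
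\[
\int_{\gamma_1(t)}^{\gamma_2(t)}(1+u_x^2(t,x))^2dx\le C\int_{\gamma_1(s)}^{\gamma_2(s)}(1+u_x^2(s,x))^2dx ,
\]
with $C$ independent of $s$. Weak convergence and (D1) give $u_x(s)\to u_0'$ in $L^4$, so the inequality holds for $s=0$. Consequently the characteristics issued at time $0$ are unique, and their flow is locally absolutely continuous in $\xi$. Step 3 then applies with $s=0$. Since the flow is determined by $u$, so are $U$, $F$, $A$, $B$ and $\theta$.
\end{proof}

\begin{remark}
As $\theta$ is nonincreasing in $t$, dissipative solutions satisfy the local energy inequality $(u_x^4)_t+(u^2u_x^4)_x\le4Fu_x^3$. They also conserve the $H^1$ norm.
\end{remark}

\section{Generic well-posedness}\label{sec:gen}

In this section all data are standard. Let $\varphi(t,\xi)$ be the continuous argument of $(A,B)$ with $\varphi(0,\xi)=\arctan u_0'(\xi)$. Then
\begin{equation}\label{eq:phi}
\varphi_t=F\cos^2\varphi-\tfrac12U\sin^2\varphi .
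\end{equation}
Put $\Psi(t,\xi)=\max_{s\le t}|\varphi(s,\xi)|$, so that \eqref{eq:rule} reads $\theta=\one_{\Psi<\pi/2}$. For $\eta\ge0$, an \emph{$\eta$-solution} is a consistent solution such that
\begin{equation}\label{eq:eta}
\theta=1\ \text{where}\ \Psi<\tfrac\pi2,\qquad \theta=0\ \text{where}\ \Psi\ge\tfrac\pi2+\eta,\qquad
\|u_x(t)\|_{L^4}^4\le(1+\|u_0'\|_{L^4}^4)e^{c_0t}.
\end{equation}
Here $c_0$ is an increasing function of $\|u_0\|_{H^1}$, fixed in the next proof. By the last condition, an $\eta$-solution on $[0,T]$ is bounded by a constant depending only on $T$ and $\|u_0\|_\X$.

\begin{lemma}\label{lem:scheme}
The $0$-solutions are exactly the dissipative solutions. For all $u_0\in\X$, $T>0$ and $\eta>0$ there is an $\eta$-solution on $[0,T]$.
\end{lemma}
\begin{proof}
Consider a consistent solution and let $Z\ge\int u_x^4$. Conservation of the $H^1$ norm and $\|u_x\|_{L^3}^3\le\|u_x\|_{L^2}\|u_x\|_{L^4}^2$ give
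\[
\int\theta|A||B|^3d\xi=\int|u_x|^3dx\le CZ^{1/2},\qquad m:=\|F\|_{L^\infty}+\|U\|_{L^\infty}\le C(1+Z^{1/2}),
\]
with $C=C(\|u_0\|_{H^1})$. Hence $4\int\theta|FAB^3|\le(c_0-1)(1+Z)$ for a suitable $c_0$. For a dissipative solution take $Z=\int\theta B^4$. Since $(B^4)_t=4FAB^3$ and $\theta$ is nonincreasing, the bound in \eqref{eq:eta} follows.

To construct an $\eta$-solution, fix a time step $h$. On $[kh,(k+1)h)$ solve \eqref{eq:sys} with
\[
\theta=\one_{E_k}\one_{A>0},\qquad E_k=\{\xi:A(jh,\xi)>0\text{ for }j=0,\dots,k\}.
\]
The result is consistent. Put $Z=\int_{E_k}B^4$, which does not increase at the grid times. Let $\bar m$ be the supremum of $m$ up to the current time, and suppose that
\begin{equation}\label{eq:boot}
\bar mh\le1/2,\qquad 8\bar m^2h\le1 .
\end{equation}
By \eqref{eq:phi}, $|\varphi_t|\le\bar m$. So a label in $E_k$ with $A\le0$ has $|\cos\varphi|\le\bar mh$, and hence $|A|\le2\bar mh|B|$. Such labels contribute at most $8\bar m^2hZ\le Z$ to $Z'$. Therefore $Z'\le c_0(1+Z)$, which bounds $Z$ and $\bar m$ on $[0,T]$ independently of $h$. For small $h$ a continuity argument shows that \eqref{eq:boot} persists, so the solution exists on $[0,T]$. If $\theta=1$, then $|\varphi|<\pi/2$ at all earlier grid times, so $\Psi<\pi/2+\bar mh$. It remains to take $h$ so small that $\bar mh\le\eta$.
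\end{proof}

\begin{lemma}\label{lem:saw}
For every $T>0$ there is a dense set $\mathcal D_T\subset\X$ of Lipschitz data with the following property. For each $u_0\in\mathcal D_T$ there is $\Lambda$ such that every $\eta$-solution with datum $u_0$ on a subinterval $[0,T']\subset[0,T]$ satisfies
\[
\big|\{\xi:|\Psi(t,\xi)-\pi/2|\le\delta\}\big|\le\Lambda\delta\qquad\text{for } t\le T',\ 0<\delta\le\pi/4 .
\]
\end{lemma}
\begin{proof}
Let $u_*\in C_c^\infty$ and $0<\beta<1$. Take $u_0=u_*+z$, where $z\in C^1$ is supported in an interval $[-R,R]$ containing the support of $u_*$. On $[-R,R]$ let $z'$ be piecewise linear with slopes $\pm K$, with so many pieces that $|z|+|z'|\le\beta e^{-R}$. Then $\|z\|_\X\le C\beta$. The constants below do not depend on $R$ or $K$.

In Lemma \ref{lem:decay} we have $\omega\le Ce^{-|\xi|/2}$. By \eqref{eq:phi} we can therefore fix $R$ so that $\Psi<\pi/4$ for $|\xi|>R$.

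By \eqref{eq:xi}, $U$ and $F$ are Lipschitz in $\xi$ with a constant $C$. Let $\xi<\xi'$ lie in one piece, and put $\Delta=\varphi(t,\xi')-\varphi(t,\xi)$. Then $\Delta_t=q\Delta+O(\xi'-\xi)$ with $|q|\le C$, and $\pm\Delta(0)\ge(K/C-C)(\xi'-\xi)$, where the sign is that of $z''$. Fix $K$ so large that $\pm\Delta(t)\ge\xi'-\xi$ for all $t$. The same inequality then holds for the increments of $\max_{s\le t}\varphi$ and $\min_{s\le t}\varphi$. So each of the finitely many pieces contributes at most $4\delta$.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $u_0\in\mathcal D_T$ and $\rho=\|\tilde u_0-u_0\|_\X\le1$. Consider an $\eta$-solution with datum $u_0$ and an $\tilde\eta$-solution with datum $\tilde u_0$ on $[0,T']\subset[0,T]$. Put $\delta=\eta+\tilde\eta+\rho^{2/3}$. Then $D(T')\le C\delta$, and $|\Psi-\tilde\Psi|\le C\delta$ outside a set of labels of measure at most $\delta$. The constant depends only on $u_0$ and $T$.
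\end{lemma}
\begin{proof}
By \eqref{eq:phi}, $|\Psi-\tilde\Psi|\le C(D+|u_0'-\tilde u_0'|)$. By Chebyshev's inequality, $|u_0'-\tilde u_0'|\le\rho^{2/3}$ outside a set of measure at most $\rho^{2/3}$. Outside this set, $\theta\ne\tilde\theta$ implies $|\Psi-\pi/2|\le C(\delta+D)$ by \eqref{eq:eta}. If the right-hand side is at most $\pi/4$, Lemma \ref{lem:saw} gives $\Theta\le C(\delta+D)$. Otherwise the same bound is trivial, since $u_0'$ and hence $\Theta$ are bounded. We conclude by Lemma \ref{lem:lip} and Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gen}]
Let $\mathcal O_n$ be the set of $u_0\in\X$ for which there is $r>0$ with the following property. Consider all $\eta$-solutions with $\eta\le r$ on an interval $[0,T']\subset[0,n]$ whose data are within $r$ of $u_0$. Then the triples $(y,U,\Phi)$ of any two of them differ by at most $1/n$ in the supremum norm, and each of them satisfies
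\begin{equation}\label{eq:tie}
\big|\{\xi:|\Psi(t,\xi)-\pi/2|\le r\}\big|\le1/n\qquad\text{for } t\le T'.
\end{equation}
The set $\mathcal O_n$ is open, as we see by halving $r$. It contains $\mathcal D_n$: compare each of these solutions with an $r$-solution for $u_0$ and use Lemmas \ref{lem:saw} and \ref{lem:stab}. So $\mathcal G=\bigcap_n\mathcal O_n$ is a dense $G_\delta$ set.

Let $u_0\in\mathcal G$ and $T>0$. As $\eta\to0$, the triples $(y,U,\Phi)$ of the $\eta$-solutions from Lemma \ref{lem:scheme} converge uniformly, and so do the functions $\Psi$. By \eqref{eq:tie}, the limit $\Psi$ equals $\pi/2$ only on a null set of labels for each $t$. By \eqref{eq:eta}, the weights then converge to $\one_{\Psi<\pi/2}$ almost everywhere. By dominated convergence the limit solves \eqref{eq:sys} and \eqref{eq:rule}, so it gives a dissipative solution.

Uniqueness and convergence of $(y,U)$ follow by applying the definition of $\mathcal O_n$ to $0$-solutions. Uniform convergence of $u$ follows from the uniform H\"older bound. By uniqueness, the solutions on different intervals fit together into a global one.
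\end{proof}

\section{Tangential breaking}\label{sec:tan}

We now construct the singular data. It is convenient to place the first breaking at $t=0$ and to work on $[-\eps,\eps]$. The initial datum will be the state at time $-\eps$.

\medskip\noindent\textbf{The background.}
Let $w\in C_c^\infty(\R)$ be the function to be approximated. After a translation, $w$ is supported in $(1,\infty)$. Put
\[
g_0=-\frac14\int e^{-x}(w+w')^3dx .
\]
This cubic form does not vanish identically on $C_c^\infty(1,\infty)$. Indeed, for $w=e^{-x}f$ the integral equals $\int e^{-4x}(f')^3$, which is positive if $f$ rises steeply and then decays slowly. So after an arbitrarily small change of $w$ we have $g_0\ne0$. By the symmetry $u\mapsto-u$ we may assume that $g_0>0$.

\medskip\noindent\textbf{The packets.}
Let $\kappa>0$ and $\eps>0$ be small, with $\eps$ chosen after $\kappa$. For $n\ge1$ put
\[
\xi_n=-2^{1-n}\kappa,\qquad \ell_n=2^{-n}\kappa/3,\qquad I_n=[\xi_n,\xi_n+\ell_n],\qquad h_n=\eps^{n^2}.
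\]
Given parameters $\lambda_n\in[0,h_n^5]$, define a function $c(\xi)$ as follows. It equals $1$ outside $[-2\kappa,\kappa]$, it equals $\lambda_n$ on $I_n$, and $c(0)=0$. On the \emph{transition intervals} it passes
\begin{center}
\begin{tabular}{ll}
from $1$ to $\lambda_1$ on $[-2\kappa,-\kappa]$, & from $\lambda_n$ to $h_n$ on $[\xi_n+\ell_n,\xi_n+2\ell_n]$,\\
from $0$ to $1$ on $[0,\kappa]$, & from $h_n$ to $\lambda_{n+1}$ on $[\xi_n+2\ell_n,\xi_{n+1}]$.
\end{tabular}
\end{center}
Each transition is an affine copy of one smooth step which is flat at both ends and has positive derivative in between. Since $h_n\ell_n^{-k}\to0$ for every $k$, the function $c$ is smooth. Define $\hat U$ and $\hat a$ by
\[
\hat U'=\hat a^3,\qquad \hat a=c\,(1+c^2\hat U^2)^{-1/2},\qquad \hat U(0)=0 .
\]
Take $\zeta\in C_c^\infty(-4\kappa,3\kappa)$ with $0\le\zeta\le1$, $|\zeta'|\le2/\kappa$ and $\zeta=1$ on $[-3\kappa,2\kappa]$. Set
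\begin{equation}\label{eq:data}
a=\zeta\hat a+1-\zeta,\qquad U_0=\zeta\hat U+w,\qquad y_0=\int_0^\xi a^4 ,
\end{equation}
with $b=1$ on $[-3\kappa,2\kappa]$ and $b=U_0'/a^3$ elsewhere. This is a smooth Lagrangian datum. Its norms are bounded independently of $\kappa$, $\eps$ and $\lambda$. Let $g$ be the value of $G(0,0)$ for $\theta=1$. Then $g=g_0+O(\kappa)$, and we take $\kappa$ so small that $g\ge g_0/2$.

From now on, $C$ and the constants in $O(\cdot)$ may depend on $w$ and $\kappa$, but not on $\eps$, $n$, $\lambda$ or the weight. For small $\eps$ and any weight, the solution exists on $[-\eps,\eps]$, and $y$, $U$, $\Phi$ change by $O(\eps)$. So for a large fixed $C_1$ we have $A\ge\eps$ outside the interval
\[
\K=\{\xi:c(\xi)\le C_1\eps\}\supset[-\kappa,0].
\]
On $\K$ we have $y_0=O(\eps^4)$ and $U_0=O(\eps^3)$. If $\theta=1$ outside $\K$, then
\begin{equation}\label{eq:asym}
y,\,U,\,A=O(\eps),\qquad B=1+O(\eps),\qquad G=g+O(\eps)\qquad\text{on }[-\eps,\eps]\times\K .
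\end{equation}
For the last formula, note that the labels in $\K$ contribute $O(\eps)$ to \eqref{eq:P}, while the contribution of the others changes by $O(\eps)$.

Put $p_n=-U_0(\xi_n)=\int_{\xi_n}^0a^3$. Then $\ell_nh_n^3/C\le p_n\le6\ell_nh_n^3$. By \eqref{eq:asym}, $U(\cdot,\xi_n)$ is increasing and has a unique zero $s_n$, at which $A(\cdot,\xi_n)$ attains its minimum. Moreover
\begin{equation}\label{eq:sn}
s_n=\frac{p_n}g(1+O(\eps)),\qquad A(s_n,\xi_n)=a(\xi_n)-\frac{p_n^2}{4g}(1+O(\eps)).
\end{equation}
In particular, this minimum is negative if $\lambda_n=0$ and positive if $\lambda_n=h_n^5$.

The next lemma is a form of the conservation of the momentum $u-u_{xx}$. It lets us control a whole packet through one of its labels.

\begin{lemma}\label{lem:mono}
Consider a consistent solution with datum \eqref{eq:data} whose weight equals $1$ outside $\bigcup_nI_n$. Let $|t|\le\eps$.
\begin{enumerate}[i)]
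\item If $\theta=1$ on $I_n$ at all times between $0$ and $t$, then on $I_n$ the function $A(t,\cdot)$ is positive, negative or identically zero.
\item If $A(t,\cdot)\ge0$ on $\{0\}\cup\bigcup_nI_n$, then $A(t,\cdot)>0$ at all other labels.
\end{enumerate}
\end{lemma}
\begin{proof}
On an interval of labels where $\theta=1$, formulas \eqref{eq:xi} show that $U$ and $F$, and hence $A$ and $B$, are $C^1$ in $\xi$. There
\[
(AB_\xi-BA_\xi)_t=A^2F_\xi-\tfrac12B^2U_\xi=3U^2A^5B+GA^6=(UA^6)_t .
\]
So $\mu=UA^6-AB_\xi+BA_\xi$ does not depend on $t$. On $[-2\kappa,\kappa]$ we have $B>0$, and $r=A/B$ satisfies $|rU|<1$. Put $\Gamma=r(1-r^2U^2)^{-1/2}$. Then $\Gamma$ has the sign of $A$, $\Gamma(0,\cdot)=c$, and
\[
\Gamma_\xi=(1-r^2U^2)^{-3/2}(r_\xi+r^3UU_\xi)=(1-r^2U^2)^{-3/2}B^{-2}\mu .
\]
Thus $\Gamma_\xi(t,\xi)$ has the sign of $c'(\xi)$. This gives i). On each transition interval, $\Gamma(t,\cdot)$ is strictly monotone, and its minimum is attained at a point of $\{0\}\cup\bigcup_nI_n$. This gives ii).
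\end{proof}

\begin{lemma}\label{lem:init}
For any $\lambda$, the solution with $\theta=1$ has $\inf_\xi A(t,\xi)>0$ for $-\eps\le t<0$, and it gives a classical solution which breaks at $t=0$. The function $u_0=u(-\eps,\cdot)$ is smooth and $u_0-u_0''\in C_c^\infty$. By choosing $\kappa$ and then $\eps$ small, we can make $\|u_0-w\|_\X$ arbitrarily small.
\end{lemma}
\begin{proof}
For $t<0$ and $\xi\in[-\kappa,0]$ we have $U<0$, so $A>a\ge0$. Lemma \ref{lem:mono}ii) covers the other labels. If $A,B$ are $C^k$ in $\xi$, then $y,U,P^\pm$ and hence $\Phi$ are $C^{k+1}$. So the solution is smooth. Breaking occurs because $a(0)=0$ and $b(0)=1$. The conserved quantity $\mu$ equals $A^6(u-u_{xx})(t,y)$ and vanishes for large $|\xi|$.

The labels in $[-4\kappa,3\kappa]$ contribute to $\int(u_0^2+(u_0')^2+(u_0')^4)$ at most $\kappa$ times an absolute constant. On the other labels, $y-\xi$ is uniformly small and $y_\xi=1+O(\eps)$. There $U-w$ and $B/A-w'$ are $O(\eps)$ in $L^2\cap L^\infty$ by Lemma \ref{lem:decay}. The last assertion follows.
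\end{proof}

We now tune the parameters. Let $(\mathcal S^0,\mathcal S^1)$ be either $(\emptyset,\emptyset)$ or the pair consisting of the even and the odd positive integers. Given times $\sigma_n\in[0,\eps]$, let $\theta^j$ vanish exactly on $\bigcup_{n\in\mathcal S^j}[\sigma_n,\eps]\times I_n$. Let $S^j=(y^j,U^j,A^j,B^j)$ be the solution with datum \eqref{eq:data} and weight $\theta^j$, for $j=0,1$.

\begin{proposition}\label{prop:tune}
The parameters $\lambda_n$, $\sigma_n$ can be chosen so that $S^0$ and $S^1$ are consistent and, for $n\equiv j\pmod2$,
\begin{equation}\label{eq:touch}
A^j(\sigma_n,\cdot)=U^j(\sigma_n,\cdot)=0\ \text{ on }I_n,\qquad A^j(t,\cdot)>0\ \text{ on }I_n\text{ for }t\ne\sigma_n .
\end{equation}
Moreover $\sigma_n=(p_n/g)(1+O(\eps))$, $\lambda_n\le C\sigma_n^2$ and $\sigma_{n+1}\le C\eps^9\sigma_n$.
\end{proposition}
\begin{proof}
First replace $\mathcal S^j$ by $\mathcal S^j\cap[1,N]$. For $n\equiv j\pmod2$, let $s_n$ be the zero of $U^j(\cdot,\xi_n)$ and put $\alpha_n=A^j(s_n,\xi_n)$. The set $Q=\prod_n([0,h_n^5]\times[0,\eps])$ is convex and compact in the product topology. Since $h_n\to0$ and $\sum\ell_n<\infty$, Lemma \ref{lem:lip} shows that $s_n$ and $\alpha_n$ are continuous on $Q$. Let $\Pi_n$ be the projection of $\R$ onto $[0,h_n^5]$. By the Schauder--Tychonoff theorem, the map
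\[
(\lambda_n,\sigma_n)_n\mapsto\big(\Pi_n(\lambda_n-\alpha_n),\,s_n\big)_n
\]
has a fixed point. The signs noted after \eqref{eq:sn} exclude $\lambda_n=0$ and $\lambda_n=h_n^5$. So $\alpha_n=0$ and $\sigma_n=s_n$ for all $n$.

The weight $\theta^j$ jumps at finitely many times, which we treat in increasing order. If $S^j$ is consistent before $\sigma_n$, then Lemma \ref{lem:mono}i) and continuity give $A^j(\sigma_n,\cdot)=0$ on $I_n$. So the jump at $\sigma_n$ preserves consistency. Thus $S^j$ is consistent, and the same lemma gives $A^j(\sigma_n,\cdot)=0$ on $I_n$ for all $n\equiv j$.

Let $N\to\infty$ along a subsequence for which the parameters converge in $Q$. By Lemma \ref{lem:lip} the solutions converge uniformly. The identities $A^j(\sigma_n,\cdot)=0$ on $I_n$ and $U^j(\sigma_n,\xi_n)=0$ persist, so the limit solutions are consistent. By \eqref{eq:xi}, $U^j(\sigma_n,\cdot)$ is constant on $I_n$. Now \eqref{eq:touch} follows from $U^j_t>0$ and $B^j>0$. The estimates follow from \eqref{eq:sn} and $h_{n+1}\le\eps^3h_n$.
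\end{proof}

The last lemma says that the loss of particles in $\K$ pushes the other particles in $\K$ away from breaking.

\begin{lemma}\label{lem:comp}
Consider two solutions on $[0,T]$, $T\le\eps$, with datum \eqref{eq:data} and weights $\theta,\tilde\theta$ equal to $1$ outside $\K$. Put
\[
e(t)=\int(\tilde\theta-\theta)\tilde A\,d\xi,\qquad \bar e(t)=\int|\tilde\theta-\theta|\,|\tilde A|\,d\xi .
\]
Then $D(t)\le C\int_0^t\bar e$, and for $\xi\in\K$
\begin{align}
(U-\tilde U)(t,\xi)&=\frac14\int_0^te\,ds+O(\eps)\int_0^t\bar e\,ds,\label{eq:dU}\\
(A-\tilde A)(t,\xi)&=\frac18\int_0^t(t-s)e\,ds+O(\eps)\int_0^t(t-s)\bar e\,ds.\label{eq:dA}
\end{align}
\end{lemma}
\begin{proof}
The bound on $D$ follows from Lemma \ref{lem:lip}, since $\Theta\le C\bar e$. In \eqref{eq:P}, changing the unknowns while keeping the weight costs $O(D)$. Then change the weight. For $\xi,\xi'\in\K$, \eqref{eq:asym} shows that the kernels are $1+O(\eps)$ and that $(\tilde U\tilde A\mp\tilde B)^3=\mp1+O(\eps)$. Hence
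\[
G-\tilde G=\tfrac14e+O(\eps)\bar e+O(D)\qquad\text{on }\K .
\]
Integration gives \eqref{eq:dU}, because $t\le\eps$. Finally,
$2(A-\tilde A)_t=(U-\tilde U)B+\tilde U(B-\tilde B)$ with $B=1+O(\eps)$, $\tilde U=O(\eps)$ and $B-\tilde B=O(D)$. This gives \eqref{eq:dA}.
\end{proof}

\section{Proofs of Theorems \ref{th:ill} and \ref{th:ol}}\label{sec:main}

\noindent\textbf{Proof of Theorem \ref{th:ill}.}
We take the datum $u_0$ of Lemma \ref{lem:init}, posed at time $-\eps$, with the parameters of Proposition \ref{prop:tune}. After a shift of time, $T_*=\eps$. Density follows from Lemma \ref{lem:init}. By Theorem \ref{th:rep} and Remark \ref{rem:relabel}, dissipative solutions correspond to solutions of \eqref{eq:sys} and \eqref{eq:rule} in the labels of Section \ref{sec:tan}. Note that $A(t,0)>0$ for $t\ne0$ by \eqref{eq:asym}, since $a(0)=U_0(0)=0$.

\medskip\noindent\textbf{Part 1. Non-existence.}
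Take $\mathcal S^0=\mathcal S^1=\emptyset$, and denote the solution $S^0=S^1$, whose weight is $1$, by $\tilde S$. By \eqref{eq:touch} and Lemma \ref{lem:mono}ii), $\tilde A\ge0$ everywhere.

Suppose that $S$ is a dissipative solution on $[-\eps,T]$ with $0<T\le\eps$. If $S=\tilde S$ up to some time $t<0$, then $\inf A(t,\cdot)>0$. So $\theta=1$, and hence $S=\tilde S$, for a little longer. Therefore $S=\tilde S$ on $[-\eps,0]$. At time $0$ only the label $\xi=0$ breaks, and afterwards only labels in $\K$ can break. We may thus apply Lemma \ref{lem:comp}, with
\[
e=\bar e=\int(1-\theta)\tilde A\,d\xi\ge0 .
\]
For small $\eps$, \eqref{eq:dA} gives
\begin{equation}\label{eq:push}
A(t,\xi)\ge\frac1{16}\int_0^t(t-s)\bar e(s)\,ds\qquad\text{for }\xi\in\K .
\end{equation}
Let $t_*$ be the largest $t\in[0,T]$ such that $\bar e=0$ a.e.\ on $[0,t]$.

If $t_*>0$, then $S=\tilde S$ on $[0,t_*]$. Choose $n$ with $\sigma_n<t_*$. By \eqref{eq:touch}, all labels in $I_n$ break at $\sigma_n$, and $\tilde A>0$ on $I_n$ afterwards. So $\bar e>0$ on $(\sigma_n,t_*)$, a contradiction.

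If $t_*=0$, the right-hand side of \eqref{eq:push} is positive for all $t>0$. So no label breaks in $(0,T]$. Then $\bar e=0$ and $t_*=T$, again a contradiction. This proves i).

\medskip\noindent\textbf{Part 2. Non-uniqueness.}
Let $\mathcal S^0$ and $\mathcal S^1$ be the even and the odd integers. Fix $n$ and let $j\equiv n\pmod2$. Put $\tilde S=S^j$ and $S=S^{1-j}$. We claim that the packet $I_n$, which is lost in $\tilde S$, never breaks in $S$.

For $t<\sigma_n$ the two weights differ only on the packets $I_m$ with $m>n$. There $\tilde\theta-\theta=(-1)^{m-n-1}$ for $t\ge\sigma_m$. On $I_m$ we have $a\le C\sigma_m^2$ and $|U_0|\le C\sigma_m$, where $\sigma_m\le C\eps^9\sigma_n$. So \eqref{eq:asym} gives, on $I_m$,
\[
\tilde A=\tfrac g4t^2(1+O(\eps))\ \text{ for }\eps\sigma_n\le t\le\sigma_n,\qquad
\tilde A=O(\eps^2\sigma_n^2)\ \text{ for }0\le t\le\eps\sigma_n .
\]
Since $\sum_{m>n}\ell_m=\ell_n$ and $\sum_{m>n}(-1)^{m-n-1}\ell_m=\ell_n/3$, we obtain
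\[
e(t)=\frac{g\ell_n}{12}t^2+O(\eps\ell_n\sigma_n^2),\qquad \bar e(t)\le C\ell_n\sigma_n^2\qquad\text{for }0\le t<\sigma_n .
\]
By Lemma \ref{lem:comp}, at $\xi=\xi_n$ and for $t\le\sigma_n$,
\[
U-\tilde U=\frac{g\ell_n}{144}t^3+O(\eps\ell_n\sigma_n^3),\qquad
A-\tilde A=\frac{g\ell_n}{1152}t^4+O(\eps\ell_n\sigma_n^4).
\]
For small $\eps$, uniformly in $n$, both differences are positive on $[\sigma_n/2,\sigma_n]$. In particular $U(\sigma_n,\xi_n)>0$. Together with \eqref{eq:sn}, this places the zero $s$ of $U(\cdot,\xi_n)$ in $[\sigma_n/2,\sigma_n)$. Hence
\[
\min_tA(t,\xi_n)=A(s,\xi_n)>\tilde A(s,\xi_n)\ge0 .
\]
By Lemma \ref{lem:mono}i), $A>0$ on $I_n$ at all times, as claimed.

Thus, in $S^j$, the packets with $n\equiv j$ break exactly at the times $\sigma_n$, and the other packets never break. By Lemma \ref{lem:mono}ii), no further label breaks except $\xi=0$. So $\theta^j$ satisfies \eqref{eq:rule} for a.e.\ $\xi$, and both $S^0$ and $S^1$ give dissipative solutions on $[-\eps,\eps]$ with datum $u_0$. Their weights differ on a set of positive measure in $[0,T]\times\R$ for every $T>0$. By the last assertion of Theorem \ref{th:rep}, the two solutions differ on $[-\eps,T]$. This proves ii).\qed

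\medskip\noindent\textbf{Proof of Theorem \ref{th:ol}.}
For a Lipschitz datum, Theorem \ref{th:rep} shows that $u_x$ is bounded for a short time. So \eqref{eq:ol} implies that $uu_x$ is bounded above. Before breaking, $A_t=\frac12uu_xA$ along a.e.\ characteristic. Hence, for a.e.\ $\xi$,
\begin{equation}\label{eq:olA}
0<A(t,\xi)\le C_2A(s,\xi)\qquad\text{for }s\le t<\tau(\xi),
\end{equation}
with a constant $C_2$ depending on the solution.

i) Consider two such solutions with the same datum. Suppose that $\theta(t,\xi)=1$ and $\tilde\theta(t,\xi)=0$. At $s=\tilde\tau(\xi)\le t$ we have $A=A-\tilde A\le CD(t)$. So $A(t,\xi)\le CD(t)$ by \eqref{eq:olA}. The opposite case is symmetric. Thus $\Theta\le CD$, and $D=0$ by Lemma \ref{lem:lip}.

ii) Let $u_*$ be the datum of Lemma \ref{lem:init} with all $\lambda_n=0$ and $2\eps\le T$, posed at time $-\eps$. Such data are dense in $\X$. Let $u_0$ be close to $u_*$ in $\X\cap C_b^1$. At time $-\eps$ keep $y$ and $A$, and put $U=u_0\circ y$ and $B=A\,u_0'\circ y$. If $u_0$ is close enough, this datum is within $\eps^2$ of the old one. Then the derivation of \eqref{eq:asym} is unchanged: only labels in $\K$ can break, and on $\K$ we have $B>0$ and $U(\eps,\cdot)=g\eps+O(\eps^2)>0$.

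Suppose that there is a dissipative solution on $[-\eps,\eps]$ satisfying \eqref{eq:olA}. The function $A$ is continuous in $(t,\xi)$, so the set of labels which break by time $\eps$ is compact. It is not empty. Otherwise $\theta=1$, and for $u_0$ close enough to $u_*$, Lemma \ref{lem:lip} and \eqref{eq:sn} would give $A(s_1,\xi_1)<0$. Let $\xi_*$ be the largest element of this set. Letting $\xi\downarrow\xi_*$ in \eqref{eq:olA}, we find that $A(\cdot,\xi_*)\ge0$ and
\[
A(\eps,\xi_*)\le C_2A(\tau(\xi_*),\xi_*)=0 .
\]
So $A_t(\eps,\xi_*)\le0$. But $A_t=\frac12UB>0$ at this point, a contradiction.\qed

\end{document}
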